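\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bq}{\bar q}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Nilpotents on the Hilbert scheme of ten points}
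\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hilbert scheme of $10$ points on $\Af^5$ is non-reduced in characteristic zero, and that the Hilbert scheme of $10$ points on $\Af^6$ is non-reduced over every field. The nilpotents are found by comparing Hilbert functions, and all calculations are done by hand.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Hilbert scheme $\Hilb^d_{\Af^n}$ parametrises subschemes of $\Af^n$ of length $d$. It is smooth for $n\le2$ \cite{Fog}, and Jelisiejew \cite{Jel20} showed that in general it is not even reduced. It is natural to ask how many points are needed for nilpotents to appear. Szachniewicz \cite{Sza} found them on $\Hilb^{13}_{\Af^6}$, and Jelisiejew \cite{Jel24} found generically non-reduced components of $\Hilb^{21}_{\Af^4}$. Oszer \cite{Osz} treated the Gorenstein locus, in larger degrees. To our knowledge $13$ is the smallest degree reached so far, and on $\Af^5$ it is $21$.

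We lower both parameters in Szachniewicz's theorem. The non-reduced points can be very simple.

\begin{example}
In characteristic zero the monomial ideal
\[
(\alpha_i\alpha_j: 1\le i<j\le5)+(\alpha_1^3,\alpha_2^3,\alpha_3^3,\alpha_4^3,\alpha_5^2)
\]
is a non-reduced point of $\Hilb^{10}_{\Af^5}$.
\end{example}

This is a special case of our main result.

\begin{theorem}\label{thm:A}
Let $\kk$ be algebraically closed of characteristic zero. Let $I\subseteq\kk[\alpha_1,\dots,\alpha_5]$ be a homogeneous ideal whose quotient has Hilbert function $(1,5,4)$ and has a non-zero linear form in its socle. Then $[I]$ is a non-reduced point of $\Hilb^{10}_{\Af^5}$. Consequently, over every field of characteristic zero, $\Hilb^d_{\Af^n}$ is non-reduced for all $d\ge10$ and $n\ge5$.
\end{theorem}

The proof uses the list of irreducible components of $\Hilb^{10}_{\Af^5}$ due to Ga{\l}\k{a}zka, Keneshlou and \v{S}ivic \cite{GKS}. With one more variable we need neither this list nor a restriction on the characteristic.

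\begin{theorem}\label{thm:B}
Let $\kk$ be any algebraically closed field. Let $I\subseteq\kk[\alpha_1,\dots,\alpha_6]$ be a homogeneous ideal whose quotient has Hilbert function $(1,6,3)$ and has a non-zero linear form in its socle. Then $[I]$ is a non-reduced point of $\Hilb^{10}_{\Af^6}$. Consequently, over every field, $\Hilb^d_{\Af^n}$ is non-reduced for all $d\ge10$ and $n\ge6$.
\end{theorem}

We do not know whether $10$ is the smallest possible degree. Our arguments say nothing about $d\le9$ or about $n\le4$.

Both proofs follow the same plan.
\begin{enumerate}
\item We pass to the scheme of multiplication tables. Its ring of functions is graded, and the part of degree one is the cokernel of an explicit matrix.
\item The socle element gives a second grading. Counting generators and relations bounds one bigraded piece from below.
\item We bound from above the image of this piece in the reduced ring. The two bounds are $2732$ and $2728$ for Theorem \ref{thm:A}, and $1710$ and $1695$ for Theorem \ref{thm:B}.
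\end{enumerate}

The first grading is the one behind the Bia{\l}ynicki-Birula decompositions of \cite{Jel20,Sza}. The study of its linear part for algebras of type $(1,n,r)$ goes back to Emsalem--Iarrobino \cite{EI} and Shafarevich \cite{Sha}. The map $\Phi_q$ below was used to detect smoothability in \cite{CEVV,EV}, and for nets of quadrics it appears in the work of Barth \cite{Bar}. Lemmas \ref{lem:hilb} and \ref{lem:c} use the geometric technique of Kempf, Lascoux and Weyman \cite{Wey}.

\subsection{Organization}
Section \ref{sec:prelim} sets up the two gradings and proves the lower bounds. Section \ref{sec:main} proves Theorem \ref{thm:A}. Section \ref{sec:char}, which is independent of Section \ref{sec:main}, proves Theorem \ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

We use the following notation.
\begin{itemize}
\item $\kk$ is an algebraically closed field. Points of schemes are geometric points, and we suppress extensions of scalars.
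\item $V=U\oplus\kk t$ and $W$ are vector spaces with $\dim U=m$, $\dim V=n=m+1$ and $\dim W=r$. We take $(m,r)=(4,4)$ in Section \ref{sec:main} and $(m,r)=(5,3)$ in Section \ref{sec:char}.
\item $q\colon V\times V\to W$ is a symmetric bilinear map. Its \emph{members} are the forms $q_\lambda=\lambda\circ q$ for $0\neq\lambda\in W^*$. For a basis $(e_i)$ of $W$, with dual basis $(\lambda_i)$, we write $q_i=q_{\lambda_i}$. If $r=3$ we call $q$ a \emph{net}.
\item $\bq=q|_{U\times U}$, $\varphi=q(t,\cdot)|_U\in U^*\otimes W$ and $\omega=q(t,t)\in W$.
\item $\langle\,\cdot\,\rangle$ denotes linear span, and projective spaces parametrise lines.
\end{itemize}

\subsection{Multiplication tables}
Let $\cB$ be the affine scheme of commutative associative multiplications on $\kk\cdot1\oplus V\oplus W$ with identity $1$, cf.\ \cite{Poo}. For $x,y\in V$ and $e\in W$, let $q(x,y)$ and $c(x,y)$ be the components of $xy$ in $W$ and in $V$. Let $b(x)e$ be the component of $xe$ in $W$.

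Let $\cB^\circ\subseteq\cB$ be the open set where the values of $q$ span $W$. A basis of $V$ gives a morphism $\cB^\circ\to\Hilb^{10}_{\Af^n}$. It is smooth, because the basis of $W$ identifies $\cB^\circ$ with an open subset of the sum of $r$ copies of the tautological bundle.

Give $V$ degree $1$ and $W$ degree $2$. Then $\cO(\cB)$ is graded. The entries of $q$ have degree $0$, those of $c$ and $b$ have degree $1$, and all other structure constants have larger degree. The only associativity equations of degree at most one say that
\begin{equation}\label{eq:E}
q(x,c(y,z))+b(x)q(y,z)\quad\text{is symmetric in }x,y,z\in V.
\end{equation}
We call a pair $\theta=(c,b)$ satisfying \eqref{eq:E} a \emph{solution} at $q$. For $\psi\colon W\to V$ and $\ell\in V^*$ there is the \emph{trivial solution}
\[
c(y,z)=\psi(q(y,z))+\ell(y)z+\ell(z)y,\qquad b(x)=-q(x,\psi(\cdot))+\ell(x)\id .
\]
We call $b$ \emph{trivial} if it has this form. In a given algebra, shifting $V$ by constants or replacing $W$ by another complement keeps $q$ and changes $(c,b)$ by a trivial solution.

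\subsection{Groups acting on $\cB$}
Let $K$ be the function field of the space of all $\bq$, and let $\cB_K$ be the generic fibre of $\cB$ over this space. It is a localisation of $\cB^\circ$, and on it $\bq$ satisfies every non-empty open condition.

The additive group $U$ acts on $\cB_K$ by the base changes $t\mapsto t+v$, which add $\bq(v,\cdot)$ to $\varphi$. Fix a basis of $W$ and write $\varphi=\sum\varphi_i\otimes e_i$. As $\bq_1$ is invertible,
\[
\cB_K\simeq U_K\times\cS,\qquad\text{where }\cS=\{\varphi_1=0\}.
\]
We identify functions on $\cS$ with $U$-invariant functions on $\cB_K$.

Give $U$, $t$, $W$ the \emph{weights} $2$, $3$, $4$. The weight of a structure constant is the sum of the weights of the two factors minus the weight of the component. Then $\bq$ has weight $0$, and all other constants have positive weight. From now on the subscript in $S_j$, $N_j$, $M_j$ denotes the weight. The part of $\cO(\cS)$ of degree zero is
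\[
S=K[\varphi_2,\dots,\varphi_r,\omega],
\]
with $\varphi$ of weight $1$ and $\omega$ of weight $2$. The part $N$ of degree one is the $S$-module generated by the entries of $c$ and $b$, with the relations \eqref{eq:E}. Let $M\subseteq N$ be the submodule of elements that vanish identically on trivial solutions.

\begin{proposition}\label{prop:reduction}
If $N$ contains a non-zero nilpotent element of $\cO(\cS)$, then Theorem \ref{thm:A}, respectively Theorem \ref{thm:B}, holds.
\end{proposition}
\begin{proof}
The ring $\cO(\cS)$ is positively graded by weight, so it is non-reduced at its vertex. The vertex is the generic point of the linear subspace of $\cB$ on which all constants other than $\bq$ vanish. The non-reduced locus is closed, so it contains this subspace. The points of this subspace in $\cB^\circ$ are the algebras in the theorems. Since $\cB^\circ\to\Hilb^{10}_{\Af^n}$ is smooth, their images are non-reduced points.

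Adding a disjoint reduced point multiplies the Hilbert scheme, \'etale locally, by a smooth scheme. The open subset of $\Hilb^d_{\Af^{n+1}}$ where the first $n$ coordinates generate the algebra is a vector bundle over $\Hilb^d_{\Af^n}$. So non-reducedness passes to larger $d$ and $n$. Finally, it descends to the prime field, which is perfect, and so holds over every field of the same characteristic.
\end{proof}

\subsection{The lower bound}
\begin{lemma}\label{lem:lower}
We have $\dim M_4\ge2732$ for $(m,r)=(4,4)$, and $\dim M_4\ge1710$ for $(m,r)=(5,3)$.
\end{lemma}
\begin{proof}
We count, by weight, the generators of $N$, its relations, and the entries of $(\psi,\ell)$:
\[
\begin{array}{l|cccc}
\text{weight}&1&2&3&4\\ \hline
\text{entries of }(c,b)&\binom{m+1}2&m\binom{m+1}2+m+mr^2&m^2+1+r^2&m\\[2pt]
\text{equations \eqref{eq:E}}&0&r(m^3-m)/3&rm^2&rm\\
\text{entries of }(\psi,\ell)&r&mr+m&1&0
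\end{array}
\]
The module $M$ is the kernel of a map from $N$ to the free module on the last row. So we may subtract the last two rows from the first.

For $(4,4)$ this gives $6,8,-32,-12$, and $\dim S_j=1,12,82,412$ for $j=0,\dots,3$. Hence
\[
\dim M_4\ge6\cdot412+8\cdot82-32\cdot12-12=2732.
\]
For $(5,3)$ it gives $12,-15,-41,-10$, and $\dim S_j=1,10,58,250$. Hence
\[
\dim M_4\ge12\cdot250-15\cdot58-41\cdot10-10=1710.\qedhere
\]
\end{proof}

\subsection{Commutators}
Define
\[
\Phi_q\colon V\otimes W\to V^*\otimes\Lambda^2W,\qquad \sum\sigma_i\otimes e_i\mapsto\sum q(\sigma_i,\cdot)\wedge e_i .
\]
Its kernel is given by $q_j(\sigma_i,\cdot)=q_i(\sigma_j,\cdot)$ for all $i,j$. If $q_1$ is invertible, put $A_i=q_1^{-1}q_i$ and define alternating forms
\[
[q_i,q_j](y,z)=q_i(A_jy,z)-q_i(y,A_jz).
\]
Then
\begin{equation}\label{eq:ker}
\ker\Phi_q=\Big\{\sum A_iu\otimes e_i:\ u\in\ker[q_i,q_j]\text{ for all }i,j\Big\}.
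\end{equation}
For a net we regard $\Phi_q$ as the alternating form $(x\otimes e,y\otimes e')\mapsto\det(q(x,y),e,e')$ on $V\otimes W$. By \eqref{eq:ker} its rank is $2\dim V+\operatorname{rank}[q_2,q_3]$.

\begin{lemma}\label{lem:regular}
Every $q\in\Spec S$ other than the vertex $\varphi=\omega=0$ has an invertible member.
\end{lemma}
\begin{proof}
Suppose that all members are singular, and let $i\ge2$. Choose a basis of $U$ in which $\bq_1$ is the identity and $\bq_i$ is diagonal, with distinct entries $a_j$. As $\varphi_1=0$, the determinant of $q_i-a_jq_1$ is a non-zero multiple of the square of the $j$-th coordinate of $\varphi_i$. So $\varphi=0$. Then $\det q_\lambda=\lambda(\omega)\det\bq_\lambda$ for all $\lambda$, so $\omega=0$.
\end{proof}

\section{The main example}\label{sec:main}

In this section $(m,r)=(4,4)$ and $\operatorname{char}\kk=0$. We replace $K$ by its algebraic closure, which does not affect reducedness. All constructions commute with the action of $U$, and we use it freely to move a point into $\cS$ or out of it.

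\subsection{The analysis of $\bq$}
Let $\cT=(W\otimes\cO)/\cO(-1)$ on $\PP(W)$. For $[e]\in\PP(W)$, the net $\bq\bmod e$ gives an alternating form on the fibre of $U\otimes\cT$, with values in $\det\cT=\cO(1)$. Its Pfaffian is a section of $\cO(6-4)=\cO(2)$. Let $\Sigma$ be its zero scheme.

\begin{lemma}\label{lem:general}
The following hold.
\begin{enumerate}
\item[(a)] For $0\ne v\in U$ the map $\bq(v,\cdot)\colon U\to W$ has rank at least $3$.
\item[(b)] No member of $\bq$ has rank at most $1$. Up to scalars, at most ten have rank $2$.
\item[(c)] $\Sigma$ is a smooth quadric. Hence $\Phi_{\bq\bmod e}$ has a two-dimensional kernel for $e\in\Sigma$ and is injective otherwise. Also $\Phi_{\bq}$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The $4\times4$ matrices of rank at most $2$ have codimension $4>\dim\PP(U)$, which gives (a). Among symmetric $4\times 4$ matrices, rank at most $1$ has codimension $6$, and rank at most $2$ has codimension $3$ and degree $10$. This gives (b).

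For (c) one example suffices. Take $U=U_1\oplus U_2$ with $\dim U_i=2$, and $W=U_1\otimes U_2$ with the natural product. By symmetry the Pfaffian is a multiple of the determinant on $W$. Let $x_0,x_3$ and $x_1,x_2$ be coordinates on $U_1$ and $U_2$. For the net $q_1=x_0x_1+x_2x_3$, $q_2=x_0x_1$, $q_3=x_0x_2+x_1x_3$, the form $[q_2,q_3]$ is non-degenerate. So the multiple is non-zero. Finally, a non-zero element of $\ker\Phi_{\bq}$ would give a non-zero element of $\ker\Phi_{\bq\bmod e}$ for general $e$.
\end{proof}

Let $E=(U^*\otimes W)/\{\bq(v,\cdot):v\in U\}$, which we identify with the $12$-dimensional space $\{\varphi_1=0\}$. For $0\ne e\in W$ put
\[
\cF_e=\{\varphi\in E:\varphi\wedge e\in\im\Phi_{\bq}\}.
\]
Sending $\varphi$ to $\Phi_{\bq}^{-1}(\varphi\wedge e)\bmod e$ gives an exact sequence
\begin{equation}\label{eq:F}
0\to U^*\otimes e\to\cF_e\to\ker\Phi_{\bq\bmod e}\to0 .
\end{equation}
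Consider the closed subsets of $\Spec S$
\[
D=\{q:\operatorname{rank}q(v,\cdot)\le1\text{ for some }0\ne v\in V\}\ \subseteq\ \Delta=\{q:\ker\Phi_q\ne0\}.
\]
A non-zero element of $\ker\Phi_q$ has the form $t\otimes e+\sigma$ with $e\ne0$ and $\sigma\in U\otimes W$, and then $\varphi\in\cF_e$. By \eqref{eq:F} such $\varphi$ form a set of dimension at most $8$, so $\Delta\ne\Spec S$.

For $q\in D$ we may take $v=t-v_0$ with $v_0\in U$, by Lemma \ref{lem:general}(a). Then $\varphi-\bq(v_0,\cdot)=\ell\otimes e'$ for some $\ell$ and $e'$. Again by (a), $\varphi$ determines $v_0$ and $\ell\otimes e'$. If $\varphi\ne0$, then also $\omega\in\varphi(v_0)+\langle e'\rangle$. In particular $\dim D\le8$, while $\dim S=16$.

\begin{lemma}\label{lem:selfadj}
If $q\notin D$, then every endomorphism of $V$ that is self-adjoint for all members of $q$ is a scalar. Moreover, a solution with $b=0$ has $c=0$.
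\end{lemma}
\begin{proof}
Suppose there is a non-scalar one, and subtract an eigenvalue. Its kernel and image are non-zero and $q$-orthogonal, and their dimensions add up to $5$. Dimensions $1$ and $4$ give $q\in D$. Dimensions $2$ and $3$ contradict Lemma \ref{lem:general}(a), after intersecting both spaces with $U$.

If $b=0$, then each $c(\cdot,z)$ is self-adjoint by \eqref{eq:E}. So $c(y,z)=\ell(z)y$ for some $\ell$, and symmetry gives $\ell=0$.
\end{proof}

\begin{lemma}\label{lem:hilb}
The elements of $S_5$ that vanish on $\Delta\setminus D$ form a space of dimension at most $2648$.
\end{lemma}
\begin{proof}
Let $e\in\Sigma$ and $\varphi\in\cF_e$. Choose $\sigma=\sum\sigma_i\otimes e_i$ with $\Phi_{\bq}(\sigma)+\varphi\wedge e=0$. Evaluate this at $\sigma_j$, wedge with $e_j$ and sum over $j$. This gives $e\wedge\sum\varphi(\sigma_j)\wedge e_j=0$. So the equation $\sum\varphi(\sigma_j)\wedge e_j+\omega\wedge e=0$ holds for all $\omega$ on an affine line with direction $e$. For these $\omega$ we have $t\otimes e+\sigma\in\ker\Phi_q$. If $\varphi\notin U^*\otimes e$, the line is not contained in $D$.

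Hence, if $f\in S_5$ vanishes on $\Delta\setminus D$, its part of top degree in $\omega$ vanishes at $(\varphi,e)$ for all $e\in\Sigma$ and $\varphi\in\cF_e$. The $\cF_e$ form a vector bundle $\cF$ of rank $6$ on $\Sigma$. It remains to bound the kernels of the maps
\begin{equation}\label{eq:res}
S^aE^*\otimes S^jW^*\to H^0(\Sigma,S^a\cF^*(j)),\qquad a+2j=5 .
\end{equation}

On $\PP(W)$ there is an exact sequence
\[
0\to U\otimes\cT\to U^*\otimes\Lambda^2\cT\to\cC\to0,
\]
where $\cC$ is a bundle of rank two on $\Sigma$. It shows that $H^0(\cC)$ is the cokernel $C$ of $\Phi_{\bq}$, and that $\cC(-1)$ has no cohomology. The kernel of the first map restricted to $\Sigma$ is $\cC(-2)$. By skew-symmetry it is also $\cC^*(1)$. So $\det\cC=\cO(3)$ and $\chi(\cC(-1))=0$. Therefore $\cC$ has the Chern classes of $\cO(3,0)\oplus\cO(0,3)$ on $\Sigma=\PP^1\times\PP^1$. Sequence \eqref{eq:F} becomes
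\[
0\to U^*\otimes\cO(-1)\to\cF\to\cC(-1)\to0 .
\]
Thus $\cF^*$ has the Chern classes of $\cO(1,1)^4\oplus\cO(-2,1)\oplus\cO(1,-2)$, and
\[
\chi(S^a\cF^*(j))=\sum_{h+i+i'=a}\binom{h+3}3(h+j-2i+i'+1)(h+j+i-2i'+1).
\]
Listing the terms by decreasing $h$, we get
\begin{align*}
\chi(S^5\cF^*)&=2016+1260+180-360-360-144=2592,\\
\chi(S^3\cF^*(1))&=500+200-24-44=632,\\
\chi(\cF^*(2))&=64+8=72 .
\end{align*}
These bundles are quotients of sums of copies of $\cO(j)$. So they have no $H^2$, and $h^0\ge\chi$.

We claim that the maps \eqref{eq:res} are onto. Let $\xi=\ker(E^*\otimes\cO\to\cF^*)$. The map $E\otimes\cO\to C\otimes\cO(1)$, $\varphi\mapsto\varphi\wedge e$, has kernel $\cF$ and cokernel $\cC(1)$. So there is an exact sequence
\[
0\to\xi^*(-1)\to C\otimes\cO\to\cC\to0,
\]
and $H^0(\xi^*(-1))=0$. Let $j\ge0$. By the dual sequence and Serre duality, $H^1(\xi(j))$ embeds in $H^0(\cC(-1-j))^*=0$. Also $H^2(\Lambda^2\xi(j))$ is dual to a subspace of $C\otimes H^0(\xi^*(-1-j))=0$. The Koszul resolution of $S^a\cF^*$, with terms $\Lambda^i\xi\otimes S^{a-i}E^*$, now shows that $S^aE^*\otimes H^0(\cO_\Sigma(j))$ maps onto $H^0(S^a\cF^*(j))$. As $S^jW^*$ maps onto $H^0(\cO_\Sigma(j))$, the claim follows.

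Since $\dim S_5=4368+4\cdot364+10\cdot12=5944$, the kernels have total dimension at most $5944-2592-632-72=2648$.
\end{proof}

\subsection{The non-smoothable components}
\begin{theorem}[{\cite[Introduction, Table 1]{GKS}}]\label{thm:GKS}
In characteristic zero $\Hilb^{10}_{\Af^5}$ has three irreducible components. Their general points are:
\begin{enumerate}
\item ten reduced points;
\item a local algebra with Hilbert function $(1,5,3)$ and one reduced point;
\item a local algebra with Hilbert function $(1,4,3)$ and two reduced points.
\end{enumerate}
\end{theorem}

The components of $\cB$ are stable under changes of basis fixing $1$. So the generic point of a component of $\cB^\circ$ is an algebra of one of these three types, with a general basis.

Let $\lambda$ be such that $\bq_\lambda$ has rank two. Put $U_0=\ker\bq_\lambda$ and $\Pi_0=U_0^\perp\subseteq U^*$. For $\varphi\in\Pi_0\otimes W$ choose $v_1\in U$ with $\bq_\lambda(v_1,\cdot)=\lambda\circ\varphi$, and set $\omega=\varphi(v_1)$. The resulting maps $q$ form an $8$-dimensional family $B_\lambda\simeq\Pi_0\otimes W$. For $q\in B_\lambda$ the space $V_0=U_0+\langle t-v_1\rangle$ satisfies
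\[
\ker q_\lambda=V_0,\qquad q(t,V_0)=0 .
\]
Put $\Pi=V_0^\perp\subseteq V^*$. Restriction to $U$ identifies $\Pi$ with $\Pi_0$.

As $q_\lambda\in S^2\Pi$ has rank two, $\Pi\otimes S^2\Pi=S^3\Pi\oplus(\Pi\otimes q_\lambda)$. Hence for each $g\in S^2\Pi$ there is a unique $\beta\in\Pi\otimes W$ such that
\[
\theta_g:\qquad c(y,z)=g(y,z)\,t,\qquad b(x)e=\lambda(e)\beta(x)
\]
is a solution. It is linear in $g$ and trivial for $g=q_\lambda$. For fixed $g\in S^2\Pi_0$, an entry of $(c,b)$ of weight $w$ is a form of degree $w-1$ in $\varphi$. So for $f\in M_4$ the value $f(\theta_g)$ is a cubic form on $B_\lambda$.

\begin{lemma}\label{lem:components}
The component of type (2) does not meet $\cB_K$. Up to the action of $U$, a generic point of $\cB_K$ of type (3) has $q\in B_\lambda$ for some $\lambda$, and its solution is $\theta_g$ plus a trivial one. The smoothable component dominates the space of all $q$.
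\end{lemma}
\begin{proof}
Let $\mm$ be the maximal ideal of the non-reduced factor, and let $\varepsilon$ be the idempotent of one reduced point. Changing the solution by a trivial one, we may assume that $V$ maps into $\mm$ in the non-reduced factor, and that $W=\mm^2\oplus\langle\varepsilon\rangle$. Let $\lambda\in W^*$ vanish on $\mm^2$, with $\lambda(\varepsilon)=1$.

For type (2), $q_\lambda$ is the square of the evaluation at the reduced point. This is excluded on $\cB_K$ by Lemma \ref{lem:general}(b).

For type (3), let $\Pi\subseteq V^*$ be spanned by the evaluations at the two reduced points, and put $V_0=\Pi^\perp$. Let $v$ span the line of elements of $V$ whose component in $\mm$ lies in $\mm^2$. Modulo $\mm^2$, a product of two elements of $V$ depends only on their evaluations and lies in $\langle\varepsilon,v\rangle$. So
\[
q_\lambda\in S^2\Pi,\qquad c\in S^2\Pi\otimes v,\qquad q(v,V_0)=0 .
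\]
Also $b(x)e=\lambda(e)\beta(x)$ with $\beta\in\Pi\otimes\varepsilon$. By Lemma \ref{lem:general}(a) we have $v\notin U$, so we may assume $v=t$. By (b), $\bq_\lambda$ has rank two and $V_0\cap U=U_0$. Thus $q\in B_\lambda$ and $(c,b)=\theta_g$ for some $g$.

In both cases $q$ has a member of rank at most two, which a general $q$ does not. Every $q$ occurs on $\cB$, as a graded algebra. So the smoothable component is dominant.
\end{proof}

\subsection{The smoothable component}
Call a quadratic map $\tau\colon W\to V\otimes W$ a \emph{potential} for $b$ if $\Phi_q(\tau(e))=b(\cdot)e\wedge e$ for all $e$. Then
\begin{equation}\label{eq:star}
b\text{ is trivial}\iff b\text{ has a potential with }\tau(e)\in V\otimes e\text{ for all }e .
\end{equation}
Indeed, such a potential has the form $-\psi(e)\otimes e$ with $\psi$ linear, and then $b(x)+q(x,\psi(\cdot))$ is a scalar for each $x$. The converse is clear.

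For $[e]\in\PP(W)$ the form $\Phi_{q\bmod e}$ has size $15$. Its $14\times14$ Pfaffians give a vector in its kernel, which is non-zero exactly when the kernel is a line. These vectors form a section of $V\otimes\cT(7-5)=V\otimes\cT(2)$. Lift it to a quadratic map $\sigma\colon W\to V\otimes W$ with coefficients in $S$. The coefficients along $U$ have weight $3$, and those along $t$ have weight $2$.

We have $\Phi_q(\sigma(e))\wedge e=0$. By exactness of the Koszul complex, $\sigma$ is a potential for some $b_0$ with coefficients in $S$. We take $b_0(x)$ of weight $3$ for $x\in U$, and $b_0(t)$ of weight $4$.

\begin{lemma}\label{lem:b0}
At a point $q\in\Spec S$, the map $b_0$ is trivial if and only if $q\in\Delta$.
\end{lemma}
\begin{proof}
Let $0\ne\sigma_0\in\ker\Phi_q$. Then $\sigma_0\bmod e$ lies in $\ker\Phi_{q\bmod e}$ and vanishes for at most one $[e]$. So $\sigma(e)\equiv h(e)\sigma_0\bmod e$ for a quadratic form $h$. Apply \eqref{eq:star} to $\sigma-h\sigma_0$.

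Conversely, suppose that $q\notin\Delta$ and $b_0$ is trivial. Potentials are then unique, so $\sigma(e)\in V\otimes e$ for all $e$. Thus every $\Phi_{q\bmod e}$ has a kernel of dimension at least $3$. The vertex lies in $\Delta$, so by Lemma \ref{lem:regular} we may assume that $q_1$ is invertible. Every linear combination of $[q_2,q_3]$, $[q_2,q_4]$, $[q_3,q_4]$ is the commutator of a net containing $q_1$, so it has rank at most $2$. Therefore the images of the non-zero ones are planes in $V^*$ that meet pairwise. They span at most four dimensions, so the three forms have a common kernel vector. By \eqref{eq:ker} this gives $q\in\Delta$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:theta}
There is a solution $\theta_0=(c_0,b_0)$ with coefficients in $S$ such that:
\begin{enumerate}
\item an entry of weight $w$ takes a value in $S_{w+1}$;
\item at the generic point of the smoothable component, the solution is a multiple of $\theta_0$ plus a trivial one;
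\item for $f\in M_4$, the polynomial $f(\theta_0)\in S_5$ vanishes on $\Delta\setminus D$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the generic point of the smoothable component. Its algebra is a product of ten fields, and its $q$ is generic by Lemma \ref{lem:components}. In particular $\Phi_q$ is injective.

Take a general basis $e_1,e_2,e_3,e_4=e$ of $W$. Extend the $\lambda_j$ by zero on $1$ and $V$, and identify them with elements of the algebra by the trace form. The conditions $\tr(a\lambda_i\lambda_j)=0$ for $i\le3$, $j\le4$ are nine linear equations, so they have a solution $a\ne0$. The component of $a\lambda_i$ in $W$ is zero for $i\le3$, and is some multiple $\kappa e$ for $i=4$. Let $\tau_i$ be its component in $V$. For $x\in V$ the $e_j$-coordinate of $a\lambda_ix$ is $\tr(a\lambda_i\lambda_jx)$, which is symmetric in $i,j$. Hence
\[
\Phi_q\Big(\sum\tau_i\otimes e_i\Big)=-\kappa\,b(\cdot)e\wedge e .
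\]
Since $\lambda_1$ is invertible and not proportional to $\lambda_2$, the elements $a\lambda_1$ and $a\lambda_2$ are not both scalars. So $\sum\tau_i\otimes e_i\notin V\otimes e$, and $\kappa\ne0$ by injectivity. Thus $b(\cdot)e\wedge e\in\im\Phi_q$ for general $e$. It follows that $b$ has a potential $\tau$, and that $\tau(e)\bmod e$ is a non-zero element of $\ker\Phi_{q\bmod e}$ for general $e$.

The section $\sigma\bmod e$ is non-zero by Lemma \ref{lem:b0}, and it vanishes in codimension at least two. Indeed, the greatest common divisor of the $14\times14$ Pfaffians of a net on $V$ is an invariant of $\mathrm{SL}_5\times\mathrm{SL}_3$ of degree at most $7$. The action of the centre shows that this degree is divisible by $15$, so it is zero. Therefore $\tau\equiv h\sigma\bmod e$ for a constant $h\ne0$. By \eqref{eq:star}, $b-hb_0$ is trivial.

So \eqref{eq:E} with $b=b_0$ has a solution $c_0$ over the fraction field of $S$. By Lemma \ref{lem:selfadj} it is unique, and it is regular outside $D$. As $D$ has codimension at least two, $c_0$ is polynomial. Uniqueness gives (1) and (2). On $\Delta\setminus D$ the solution $\theta_0$ is trivial by Lemmas \ref{lem:b0} and \ref{lem:selfadj}, which gives (3).
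\end{proof}

\subsection{Comparing the components}
Fix $\lambda$ with $\bq_\lambda$ of rank two.

\begin{lemma}\label{lem:codim}
The set $B_\lambda\cap\Delta$ has codimension at least two in $B_\lambda$.
\end{lemma}
\begin{proof}
Put $d(e)=\dim\{v\in U:\bq(v,U_0)\subseteq\langle e\rangle\}$. By Lemma \ref{lem:general}(a) we have $d(e)\le2$, and $d(e)=0$ unless $\lambda(e)=0$. Suppose that $d(e)=d(e')=2$ with $[e]\ne[e']$. Then the two planes span $U$, so $\bq(U,U_0)\subseteq\langle e,e'\rangle$. This gives a pencil of members of rank at most two, contrary to (b). So $d(e)\le1$, except for at most one $[e]$.

As in \eqref{eq:F}, the $\varphi\in\Pi_0\otimes W$ with $\varphi\wedge e\in\im\Phi_{\bq}$ form a space of dimension at most
\[
2+d(e)+\dim\ker\Phi_{\bq\bmod e}.
\]
Let $[e]$ range over the general points of $\PP(W)$, the quadric $\Sigma$, the plane $\lambda=0$, their intersection, and the exceptional point. We obtain sets of $\varphi$ of dimensions at most $3+2$, $2+4$, $2+3$, $1+5$ and $6$. All of these are at most $6$.
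\end{proof}

\begin{lemma}\label{lem:restrict}
At every $q\in B_\lambda\setminus\Delta$, the solution $\theta_0$ is $\theta_g$ plus a trivial solution, for some $g$.
\end{lemma}
\begin{proof}
Take a general $e$ with $\lambda(e)=0$. By Lemma \ref{lem:regular}, the net $q\bmod e$ has a basis $q_1$, $q_2=q_\lambda$, $q_3$ with $q_1$ invertible. The image $q_1^{-1}\Pi$ of $A_2$ contains $t$. So $A_2=\pi_1\otimes t+\pi_2\otimes a$ with $\pi_i\in\Pi$ and $a\in V$. Then
\[
[q_3,q_2]=\pi_1\wedge q_3(t,\cdot)+\pi_2\wedge q_3(a,\cdot).
\]
Since $q_3(t,\cdot)\in\Pi$, this form involves only three linear forms, so it has rank at most two. Hence $\sigma\bmod e$ vanishes on the plane $\lambda=0$.

Write $\sigma(e)\equiv\lambda(e)\sigma'(e)\bmod e$ with $\sigma'$ linear. Then $\Phi_q(\sigma'(e))\wedge e=0$, so $\Phi_q(\sigma'(e))=\beta\wedge e$ for some $\beta\in V^*\otimes W$. By \eqref{eq:star}, after subtracting a trivial solution from $\theta_0$ we have $b(x)e=\lambda(e)\beta(x)$. Thus
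\[
q(x,c(y,z))+\beta(x)q_\lambda(y,z)\quad\text{is symmetric.}
\]
For $y\in V_0$ this says that $c(y,\cdot)$ is self-adjoint. It is a scalar by Lemma \ref{lem:selfadj}, and it is zero by the symmetry of $c$ on $V_0$. So $c\in S^2\Pi\otimes V$.

Choose $y_0,z_0$ with $q_\lambda(y_0,z_0)\ne0$. Subtracting a trivial solution with $\ell=0$ and $\psi\in V\otimes\lambda$, we may assume that $c(y_0,z_0)=0$. For $x\in V_0$ symmetry gives
\[
q(x,c(y,z))=-\beta(x)q_\lambda(y,z).
\]
Hence $\beta(V_0)=0$, and the values of $c$ are $q$-orthogonal to $V_0$. By Lemma \ref{lem:general}(a) they are multiples of $t$. So $(c,b)=\theta_g$.
\end{proof}

\begin{proposition}\label{prop:eight}
On the space of $f\in M_4$ with $f(\theta_0)=0$, the vanishing of $f(\theta_g)$ on $B_\lambda$ for all $g$ amounts to at most eight linear conditions.
\end{proposition}
\begin{proof}
Choose a basis $g_1,g_2$ of $S^2\Pi_0/\langle\bq_\lambda\rangle$. By Lemma \ref{lem:restrict}, on $B_\lambda\setminus\Delta$ we have $\theta_0=J_1\theta_{g_1}+J_2\theta_{g_2}$ modulo trivial solutions.

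Consider the $t$-coordinate of $c|_{U\times U}$, modulo the span of the members of $\bq$. It vanishes for trivial solutions, and it equals $g$ for $\theta_g$. By Lemma \ref{lem:general}(b), $g_1$ and $g_2$ remain independent modulo this span. So Proposition \ref{prop:theta}(1) shows that $J_1$ and $J_2$ are quadratic forms in $\varphi$. By Lemma \ref{lem:b0} their common zeros lie in $\Delta$. By Lemma \ref{lem:codim} they are coprime.

If $f(\theta_0)=0$, then the cubic forms $f_i=f(\theta_{g_i})$ satisfy $J_1f_1+J_2f_2=0$. Hence $(f_1,f_2)=l\cdot(J_2,-J_1)$ for a linear form $l$ on the $8$-dimensional space $B_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemmas \ref{lem:lower} and \ref{lem:hilb} and Proposition \ref{prop:theta}(3), the $f\in M_4$ with $f(\theta_0)=0$ form a space of dimension at least $2732-2648=84$. There are at most ten families $B_\lambda$. By Proposition \ref{prop:eight}, a subspace of dimension at least $84-80=4$ also vanishes on all the $\theta_g$.

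By Lemma \ref{lem:components} and Proposition \ref{prop:theta}(2), the elements of this subspace vanish at every generic point of $\cB_K$. So they are nilpotent, and Proposition \ref{prop:reduction} applies.
\end{proof}

\section{An example in every characteristic}\label{sec:char}

Now $(m,r)=(5,3)$ and the characteristic is arbitrary. The field $K$ is not extended. We will find elements of $M_4$ that depend only on $b$ and vanish on all solutions.

\subsection{Constraints on $b$}
For $\sigma=\sum\sigma_i\otimes e_i\in V\otimes W$ define a quadratic form on $W$ by
\[
(\sigma\cdot b)(e)=\sum_i\det\big(b(\sigma_i)e,\,e,\,e_i\big).
\]
If $\sigma\in\ker\Phi_q$, it vanishes for trivial $b$.

\begin{lemma}\label{lem:pointwise}
Let $(c,b)$ be a solution at a net $q$ on $V$ that has an invertible member.
\begin{enumerate}
\item If $\operatorname{rank}\Phi_q\ge16$, then $b$ is trivial.
\item If $\operatorname{rank}\Phi_q=14$, then $\sigma\cdot b=0$ for all $\sigma\in\ker\Phi_q$.
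\end{enumerate}
\end{lemma}
\begin{proof}
Take any basis of $W$ with $q_1$ invertible. Put $b_{ij}(x)=\lambda_i(b(x)e_j)$ and $s_j=b_{2j}-b_{1j}\circ A_2$. Let $F_i$ be the $i$-th coordinate of the symmetric expression \eqref{eq:E}. Then
\[
F_2(x,y,z)-F_1(A_2x,y,z)=\sum_js_j(x)q_j(y,z).
\]
Apply the operator sending $G$ to the cyclic sum of $G(x,A_2y,z)-G(x,y,A_2z)$. It kills both terms on the left, by the symmetry of the $F_i$. It also kills the terms with $j=1,2$ on the right. We get
\begin{equation}\label{eq:wedge}
s_3\wedge[q_3,q_2]=0 .
\end{equation}

(2) Here $[q_3,q_2]\ne0$, and $\sigma_1$ lies in its kernel by \eqref{eq:ker}. Contracting \eqref{eq:wedge} with $\sigma_1$ gives $s_3(\sigma_1)=0$. Since $\sigma_2=A_2\sigma_1$, this says $(\sigma\cdot b)(e_3)=0$. The possible vectors $e_3$ are dense in $W$.

(1) Here $[q_3,q_2]$ has rank at least four, so $s_3=0$ in every such basis. Subtract a trivial solution to arrange $\lambda_1\circ b(x)=0$. Varying $\lambda_2$ and $\lambda_3$, we see that every vector of $\ker\lambda_1$ is an eigenvector of $b(x)$. So $b(x)$ is a scalar on $\ker\lambda_1$. Subtracting another trivial solution, we may assume that
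\[
b(x)e=\lambda_1(e)\big(\beta_2(x)e_2+\beta_3(x)e_3\big).
\]
In the basis dual to $(\lambda_1+z\lambda_3,\lambda_2,\lambda_3)$, for general $z$, the equation $s_3=0$ reads
\[
-z\beta_2+z^2\beta_3\circ(q_1+zq_3)^{-1}q_2=0 .
\]
Dividing by $z$ and setting $z=0$ gives $\beta_2=0$. By symmetry $\beta_3=0$.
\end{proof}

\subsection{Functions of $b$ alone}
Let $N^b\subseteq N$ be the submodule generated by the entries of $b$.

\begin{lemma}\label{lem:c}
We have $\dim(N/N^b)_4=1485$. Hence $\dim(M\cap N^b)_4\ge225$.
\end{lemma}
\begin{proof}
Consider the module
\[
\cU=\bigoplus_{j\ge0}S^jW^*\otimes S^{j+2}V
\]
over the ring of functions of a matrix $Y\in V^*\otimes W$. It is the module of twisted sections of $\cO(0,2)$ on the Segre variety $\PP^2\times\PP^5$. This sheaf is $0$-regular by the K\"unneth formula. So $\cU$ has a linear free resolution $F_\bullet$, with generators $S^2V$ and relations $W^*\otimes\ker(V\otimes S^2V\to S^3V)$.

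Substitute $Y=q(v,\cdot)$, where $[v]\in\PP(V)$ and $q$ ranges over all nets. Locally on $\PP(V)$ this is a flat base change. Twisting by $\cO(1)$, we obtain a resolution of a sheaf $\mathcal G$ whose $i$-th term is a sum of copies of $\cO(1-i)$. We have $H^i(\PP^5,\cO(-i))=H^i(\PP^5,\cO(1-i))=0$ for $i\ge1$. So $H^0(\mathcal G)$ is the cokernel of the first map on global sections. That map presents the module generated by the entries of $c$, with the relations \eqref{eq:E} for $b=0$. After localising to $K$, the action of $U$ gives
\[
H^0(\mathcal G)\simeq(N/N^b)\otimes K[U].
\]

The $5\times3$ matrices of rank at most one have codimension $8>\dim\PP(U)$. So $\bq(v,\cdot)$ has rank at least two for $0\ne v\in U$. Thus $\mathcal G$ is supported on the chart $v=t-v_0$, $v_0\in U$. On this chart $(Y,v_0)$ are coordinates, so $H^0(\mathcal G)\simeq\cU\otimes K[U]$.

Therefore $N/N^b$ and $\cU$ have the same Hilbert function with respect to weight. A monomial of $S^jW^*\otimes S^{j+2}V$ with $i$ factors $t$ has weight $1+j+i$. In weight $4$ we have $j=1,2,3$, and the dimension is
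\[
3\cdot5+6\cdot35+10\cdot126=1485 .
\]
The last claim follows from Lemma \ref{lem:lower}.
\end{proof}

\subsection{The locus of rank $14$}
\begin{lemma}\label{lem:P}
Every $q\in\Spec S$ has $\operatorname{rank}\Phi_q\ge14$. Equality holds on an affine space $P=\Spec\bar S$, where $\bar S$ is a polynomial ring in seven variables of weight one. Over $P$ the kernel of $\Phi_q$ has a basis of four vectors $\sigma$. The $24$ coefficients of the corresponding forms $\sigma\cdot b$ are linearly independent over $\bar S$. Six of them have weight $2$ and eighteen have weight $3$.
\end{lemma}
\begin{proof}
Consider the open set of nets $\bq$ for which $\ker\Phi_{\bq}$ is spanned by one tensor $\sigma^0=\sum\sigma^0_i\otimes e_i$ of rank at least two. The example below shows that it is non-empty.

Choose a complement to $\sigma^0$ in $U\otimes W$. The form $\Phi_q$ is non-degenerate on it. Its orthogonal in $V\otimes W$ has a basis consisting of $\sigma^0$ and three vectors $t\otimes e_j+(\text{terms linear in }\varphi)$. The rank of $\Phi_q$ is $14$ exactly when $\Phi_q$ vanishes on this orthogonal. This means
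\[
\sum\varphi(\sigma_i^0)\wedge e_i=0,\qquad\omega=\text{a quadratic function of }\varphi .
\]
As $\sigma^0$ has rank at least two, the first condition consists of three independent linear equations. They are invariant under $U$. This describes $P$, the basis and the weights. It also shows that the nets of rank $14$ lying over our open set form an irreducible variety. So it suffices to check the independence at one of them.

Let $q_1$ be the identity, and let $q_2=A$ be diagonal with distinct non-zero entries $a_1,\dots,a_6$. Let $q_3=C$, with $C_{ij}=a_i^2+a_ia_j+a_j^2$ for $i\ne j$. Put $\alpha=(1,\dots,1)$. The form $[q_2,q_3]$ has entries $\pm(a_i^3-a_j^3)$, so its image is $\langle\alpha,A^3\alpha\rangle$. Hence $\Phi_q$ has rank $14$, and
\[
\ker\Phi_q=\{(u,Au,Cu):u\perp\alpha,\ u\perp A^3\alpha\}.
\]
Choose the diagonal of $C$ so that $\alpha,A\alpha,A^2\alpha,A^3\alpha,CA\alpha$ are independent, and take $U=(A\alpha)^\perp$. Then $\ker\Phi_q$ maps onto $(V/U)\otimes W$. So $\Phi_{\bq}$ has rank $14$, and its kernel lies in $\ker\Phi_q$. The tensor $\sigma^0$ has rank at least two, because no eigenvector of $A$ is orthogonal to $\alpha$.

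A linear relation among the $24$ coefficients is a system of vectors $G_{ijk}\in V$, symmetric in $j,k$, such that $\sum_iG_{ijk}\otimes e_i\in\ker\Phi_q$ for all $j,k$, and
\[
\sum_{i,j,k}\det\big(b(G_{ijk})e_j,\,e_k,\,e_i\big)=0\quad\text{for all }b .
\]
The last condition makes $G$ symmetric in $i,k$, hence totally symmetric. Put $u=G_{111}$. Then $u$, $G_{112}=Au$ and $G_{122}=A^2u$ are all orthogonal to $\alpha$ and $A^3\alpha$. So $u$ is orthogonal to $\alpha,A\alpha,\dots,A^5\alpha$, and $u=0$. Each $G_{ijk}$ is obtained from $u$ by applying $A$ and $C$, so $G=0$.
\end{proof}

Let $L$ be the free $\bar S$-module of linear functions of $b$ that vanish whenever $b(x)$ is a scalar for all $x$. Let $L'$ be the free $\bar S$-module of linear functions of $\psi$. Substituting $b(x)=q(x,\psi(\cdot))$ gives a map $L\to L'$.

\begin{lemma}\label{lem:kernel}
The kernel of $L_4\to L'_4$ has dimension $504$.
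\end{lemma}
\begin{proof}
Write $\psi(e_j)=\psi_j+g_jt$ with $\psi_j\in U$. For $x\in U$ we have $b_{ij}(x)=\bq_i(x,\psi_j)+\varphi_i(x)g_j$. In the cokernel these vanish for $i\ne j$, and $b_{11}=b_{22}=b_{33}$. Since $\varphi_1=0$ and $\bq_1$ is invertible, we get $\psi_2=\psi_3=0$, and then
\[
\varphi_2g_3=\varphi_3g_2=0,\qquad\bq_1\psi_1=\varphi_2g_2=\varphi_3g_3,\qquad\varphi_ig_1=-\bq_i\psi_1\quad(i=2,3).
\]
So the cokernel is generated by the $g_j$, which have weight one. The product of any two entries of $\varphi$ kills $g_2$ and $g_3$, hence also $g_1$. As these entries generate $\bar S$, the map is onto in weight $4$.

The module $L$ has $40$ generators of weight $2$ and $8$ of weight $3$. The module $L'$ has $3$ generators of weight $1$ and $15$ of weight $2$. Since $\dim\bar S_j=7,28,84$ for $j=1,2,3$, the kernel has dimension
\[
(40\cdot28+8\cdot7)-(3\cdot84+15\cdot28)=504 .\qedhere
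\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $Z$ be the space of linear functions of $b$, with coefficients in $S$ and of weight $4$, that vanish identically on trivial $b$. Its image in $N$ is $(M\cap N^b)_4$, which has dimension at least $225$ by Lemma \ref{lem:c}.

Restriction to $P$ maps $Z$ into the $504$-dimensional space of Lemma \ref{lem:kernel}. That space contains the weight $4$ part of the module generated by the $24$ coefficients of Lemma \ref{lem:P}. This part has dimension $6\cdot28+18\cdot7=294$. Let $Z'\subseteq Z$ be its preimage. Then $Z'$ has codimension at most $210$ in $Z$, so its image in $N$ has dimension at least $15$.

We claim that every $f\in Z'$ vanishes on every solution at every $q\in\Spec S$. At the vertex this holds because the entries of $b$ have weight at most $3$, so the coefficients of $f$ have positive weight. At any other point, $q$ has an invertible member by Lemma \ref{lem:regular}. If $q\notin P$, then $b$ is trivial by Lemma \ref{lem:pointwise}(1). If $q\in P$, then $f$ is a combination of the coefficients of the forms $\sigma\cdot b$, which vanish by Lemma \ref{lem:pointwise}(2).

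So the image of $Z'$ consists of nilpotent elements of $\cO(\cS)$, and Proposition \ref{prop:reduction} applies.
\end{proof}

\end{document}
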